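\documentclass[aps,prb,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Resonant dangling paths and the multifractality of monopole wavefunctions in quantum spin ice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the slowest spin flips are neglected, a monopole in quantum spin ice hops on a randomly diluted tree. Numerics on diluted random regular graphs have suggested that none of its wavefunctions is ergodic, although apparent non-ergodicity on such graphs is often a finite-size effect. We prove that here it persists as the number of sites $N$ grows, for any dilution. With arbitrarily weak continuous disorder in the hopping, every eigenstate away from the center and edges of the band has inverse participation ratio at least $N^{-1+1/150}$. Every such state with extensive support puts weight $N^{-1/3-o(1)}$ or more on a single site, so its inverse participation ratio is at least $N^{-2/3-o(1)}$. Without hopping disorder, sufficiently high moments are anomalous for all states in the band outside a set of energies of arbitrarily small measure. The cause is a sparse population of resonant dangling trees, which we show an extended eigenstate cannot avoid.
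\end{abstract}

\maketitle

\section{Introduction}

A fractionalized excitation rearranges the medium it moves through. In spin ice, a monopole records its path in a string of reversed spins, so its accessible configurations are nearly a tree. About a third of the energetically allowed moves have almost no amplitude~\cite{Tomasello}. Stern \emph{et al.}~\cite{Stern} combined these facts into a quantum percolation problem of coordination three and bond probability $p\approx2/3$, and studied its wavefunctions on random regular graphs (RRGs). Their exact diagonalization gave an inverse participation ratio (IPR) scaling as $N^{-0.82}$ for the least localized state, and with exponent $0.66$ for typical states. They concluded that the wavefunctions are multifractal and that none is ergodic.

There are good reasons to doubt such an extrapolation. For the Anderson model on RRGs, similar exponents drift towards ergodic values as $N$ grows~\cite{TMS}, in line with field theory~\cite{MF}. Lasting fractality is instead associated with the boundary of a finite Cayley tree~\cite{TM}. On an undiluted RRG, all eigenvectors are provably flat up to logarithms~\cite{HY}.

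Rigorous work on quantum percolation on trees has mostly concerned the spectral type. Absolutely continuous spectrum exists near $p=1$ and at large degree~\cite{Bordenave,AB}, and is absent just above the classical threshold~\cite{BO}. The density of states has an absolutely continuous part throughout the percolating phase~\cite{BCS}. These results do not determine the moments of individual eigenvectors. The closest studies of those moments are by Cugliandolo \emph{et al.}~\cite{CSTV} and Baron and Rogers~\cite{BR}, who found weak multifractality in weighted random networks by non-rigorous cavity methods. The main mechanism of Ref.~\onlinecite{CSTV} relies on arbitrarily weak bonds, which the monopole model does not have.

Here we prove non-ergodicity in the RRG model of Ref.~\onlinecite{Stern}. The result holds state by state and for every $p<1$, and it needs no weak bonds. In a weaker form it needs no hopping disorder at all. We first construct rare dangling trees that amplify any wave reaching them. They are detuned relatives of the compact localized states of Refs.~\onlinecite{KE,Chayes}. An eigenstate depends on where these trees sit, however, and might have nodes at all of them. Our main step is to exclude this.

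\section{Models and methods}

Give each of $N$ sites three half-edges ($N$ even) and match the half-edges uniformly at random. Each edge independently has amplitude zero (closed) with probability $1-p$, and is otherwise open. We fix $0<p<1$ and consider two cases. In the \emph{clean} model, open edges have amplitude one. In the \emph{disordered} model, their amplitude has a density on an interval $[t_-,1]$, $0<t_-<1$, bounded above and below by positive constants.

The interval may be arbitrarily short. This covers the $1\%$ disorder used in Ref.~\onlinecite{Stern} to lift degeneracies in the IPR data.

The Hamiltonian $H$ is the weighted adjacency matrix, so $\|H\|\le3$. We call $(-2\sqrt2,2\sqrt2)$ the band. ``With high probability'' means with probability tending to one as $N\to\infty$. The graph is simple with probability bounded away from zero~\cite{Bollobas}, so such statements also hold on simple RRGs. The constants $c,C>0$ may change from line to line and may depend on the model and on the energy set considered.

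For a real normalized state $\psi$ and $q>1$, define
\begin{equation}
\mathcal I_q=\sum_x|\psi(x)|^{2q},\qquad P_q=\mathcal I_q^{-1/(q-1)} .
\end{equation}
The participation number $P_q$ is nonincreasing in $q$. We write $P_q\sim N^{D_q}$; an ergodic state has $P_q\propto N$ for every $q$.

Call a site \emph{heavy} if $N\psi(x)^2\ge1/2$, and let $f(\psi)$ be the fraction of heavy sites. These carry at least half of the weight, so H\"older's inequality gives
\begin{equation}\label{holder}
f(\psi)\ge2^{-q/(q-1)}P_q/N .
\end{equation}
We say that $\psi$ has extensive support if $f(\psi)=N^{-o(1)}$.

\section{Wavefunction properties}

We begin with the disordered model.

\begin{theorem}\label{dis}
Let $J$ be a compact subset of the band with $0\notin J$, and let $\epsilon>0$. In the disordered model, with high probability, every eigenstate with energy in $J$ satisfies
\begin{equation}\label{main}
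\max_x\psi(x)^2\ge f(\psi)^{24}\,N^{-1/3-\epsilon}.
\end{equation}
\end{theorem}

A state with extensive support therefore has $\mathcal I_q\ge N^{-q/3-o(1)}$, that is,
\begin{equation}
D_q\le\frac{q}{3(q-1)}<1\qquad(q>3/2).
\end{equation}
Its heavy sites force $D_q=1$ for $0<q<1$, so it is multifractal. In particular $D_2\le2/3$, and the exponent $0.82$ cannot be asymptotic for any such state.

No assumption on the support is needed to rule out ergodicity. Inserting Eq.~\eqref{holder} into Eq.~\eqref{main} gives, for \emph{every} eigenstate with energy in $J$,
\begin{equation}
D_q\le1-\frac{2q-3}{75q-3}\qquad(q>3/2).
\end{equation}
At $q=2$ the deficit is $1/147$, so $\mathcal I_2\ge N^{-1+1/150}$ for large $N$. This exponent does not depend on $p$ or on the strength of the disorder.

Some energies must be excluded. Isolated sites give a degenerate level at $E=0$ that contains ergodic superpositions. In the clean model the same happens at every eigenvalue of a finite cluster, and these are dense in the band.

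\begin{theorem}\label{clean}
For every $\epsilon>0$ there are $q_0$, $K_0$ and $b>0$ with the following property in the clean model. Let $K_0\le K\le N^b$. With high probability there is a set $\mathcal X$ of Lebesgue measure at most $\epsilon$ such that every eigenstate with energy in the band and outside $\mathcal X$ satisfies
\begin{equation}
P_q\le N/K\qquad\text{for all }q\ge q_0 .
\end{equation}
The set $\mathcal X$ is a union of closed cells of a grid that depends on $K$ but not otherwise on $N$.
\end{theorem}

The choice $K=N^b$ gives $D_q\le1-b$ outside $\mathcal X$. At that resolution we do not control how many eigenvalues lie in $\mathcal X$, but for fixed $K$ we do.

The eigenvalue distribution converges weakly in probability to the density of states $\mu=\mu_{\rm ac}+\mu_{\rm sing}$ of the percolated tree~\cite{BL}, which is supported on the closed band. For fixed $K$ there are finitely many possible sets $\mathcal X$. The fraction of states in any orthonormal eigenbasis with $P_{q_0}>N/K$ is therefore, with high probability, at most
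\begin{equation}
\mu_{\rm sing}(\mathbb R)+\sup_{|X|\le\epsilon}\mu_{\rm ac}(X)+o(1).
\end{equation}
The second term vanishes as $\epsilon\to0$. Ergodic states can thus occupy only the singular part of the density of states. The remaining part is nonzero for all $p>1/2$, where $\mu_{\rm ac}$ has positive density almost everywhere in the band (Theorem 1.1 of Ref.~\onlinecite{BCS}).

\section{Resonant dangling trees}

Consider a finite weighted tree $B$ with root $b$ and at most two children per site. It is joined to an outside site $a$ by one open edge, its \emph{stem}. We say that $B$ has \emph{gain} $L$ at energy $E$ if, for any allowed stem amplitude, every solution of the eigenvalue equation on the sites of $B$ obeys
\begin{equation}\label{gain}
\max_{y\in B}\psi(y)^2\ge L^2\,[\psi(a)^2+\psi(b)^2].
\end{equation}
The \emph{probability} of a family of such trees is the chance that the root cluster of the percolated binary tree belongs to it.

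Let $\mathcal C$ be the countable set of energies $2\sqrt2\cos\theta$ with $\theta/\pi$ rational.

\begin{lemma}\label{traps}
(a) In the disordered model, let $J$ be as in Theorem~\ref{dis}. For $E_0\in J$ and large $L$, there is a family of trees with at most $C$ sites and probability at least $cL^{-3}$, all with gain $L$ for $|E-E_0|\le cL^{-2}$.

(b) In the clean model, let $J$ be a compact subset of the band disjoint from $\mathcal C$. There is $\kappa\ge2$ such that, for $E_0\in J$ and $L\ge2$, some tree with at most $\kappa\log L$ sites and probability at least $L^{-\kappa}$ has gain $L$ for $|E-E_0|\le L^{-\kappa}$.
\end{lemma}

\begin{proof}
The root Green function $g=\langle b|(E-H_B)^{-1}|b\rangle$ obeys $1/g=E-\sum_it_i^2g_{(i)}$, where the sum runs over the children. For the complete binary tree of height $j$ with unit amplitudes, induction gives
\begin{equation}\label{gj}
g_j=\frac{\sin(j+1)\theta}{\sqrt2\,\sin(j+2)\theta},\qquad E=2\sqrt2\cos\theta .
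\end{equation}

(a) If $j+2$ is prime and $\theta=\pi l/(j+2)$ with $0<l<j+2$, then $1/g_j=0$ while $g_0,\dots,g_{j-1}$ are finite. Such energies are dense in the band. Any $E_*\in J$ is thus $t$ times one of them, for some $t\in(t_-,1)$.

Call a tree of that shape, with all amplitudes near $t$, a resonator. Its inverse Green function $\zeta=1/g$ is smooth in $E$ and in the amplitudes. It vanishes when $E=E_*$ and all amplitudes equal $t$. There its derivative with respect to an amplitude at the root is $-E_*/t\ne0$. By the implicit function theorem, for $E_0$ near $E_*$, resonators contribute a density at least $c$ to the law of $\zeta(E_0)$ on $[-c,c]$. They also have $|\partial_E\zeta|\le C$.

Attach two resonators, with roots $r_1$ and $r_2$, to $b$ by amplitudes $t_1$ and $t_2$. Require at $E_0$ that
\begin{equation}
\frac1L\le\zeta_1\le\frac2L,\qquad
\left|\frac{t_1^2}{\zeta_1}+\frac{t_2^2}{\zeta_2}\right|\le1 .
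\end{equation}
The first condition has probability at least $c/L$. The second confines $\zeta_2$ to an interval of length at least $c/L^2$, within $C/L$ of zero. Shifting $E$ by $cL^{-2}$ changes each $1/\zeta_i$ by at most one. With stem amplitude $t_0$, the eigenvalue equation gives
\begin{align}
\psi(r_1)&=t_1\psi(b)/\zeta_1,\nonumber\\
t_0\psi(a)&=(E-t_1^2/\zeta_1-t_2^2/\zeta_2)\,\psi(b).
\end{align}
Hence $|\psi(r_1)|\ge cL|\psi(b)|$ and $|\psi(a)|\le C|\psi(b)|$, and the gain is at least $cL$. Rescale $L$ and cover $J$ by finitely many neighborhoods.

(b) For $E\in J$, the numbers $g_j$ in Eq.~\eqref{gj} are finite and dense in $\mathbb R$. (This irrational rotation also appears in Ref.~\onlinecite{BCS}.) Take a chain $y_0,\dots,y_\ell=b$ that starts at a leaf, and put $y_{\ell+1}=a$. Hang a complete binary tree of height $j_i$ from each $y_i$, $1\le i\le\ell$. The pair $(\psi(y_{i+1}),\psi(y_i))$ starts at $(E,1)\psi(y_0)$ and evolves by
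\begin{equation}
(u,v)\mapsto(xu-v,\,u),\qquad x=E-g_{j_i}.
\end{equation}

Three steps with freely chosen real $x$ make any nonzero pair arbitrarily short. The first makes $u\ne0$. The second produces $(\delta,u)$ for any small $\delta\neq0$. The third, with $x=u/\delta$, produces $(0,\delta)$.

By density, continuity and compactness, there is therefore a finite list of three-step blocks with the following property. For each $E_0\in J$ and each pair, some block shortens the pair by a factor of four at $E_0$. Moreover, within a fixed distance of $E_0$, its side trees are nonresonant and its transfer matrix has bounded norm and derivative.

Apply $m$ such blocks in succession. The final pair has length at most $C4^{-m}|\psi(y_0)|$. This persists for $|E-E_0|\le C_1^{-m}$ with a large constant $C_1$, since the derivative of the product grows at most exponentially in $m$. The tree has $O(m)$ sites and probability at least $c^m$. Take $m$ proportional to $\log L$.
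\end{proof}

Part (a) explains the exponent $1/3$. A graph of $N$ sites contains such trees up to $L\approx N^{1/3}$, and they raise an intensity $1/N$ to $L^2/N$. It remains to show that the intensity at their stems is indeed about $1/N$.

\section{Mapping to a randomly perturbed host}\label{host}

Fix a family of trees with at most $s$ sites and probability at least $\sigma$, and call its dangling copies \emph{traps}. Let $\beta\le\beta_0$, where $\beta_0$ is a small constant, and let $k$ be an integer with
\begin{equation}\label{kbound}
\beta^{-2}\le k\le c_0\beta^2\sigma N/s^2 .
\end{equation}
We will remove $2k$ traps so that their positions are independent of what remains.

Reveal the graph in at most $m=\lfloor c_1\beta^2N/s^2\rfloor$ rounds, where $c_0\ll c_1\ll1$. A round starts at an untouched site and sets one half-edge aside as the stem. It then explores the open cluster through the other two, revealing the partner and amplitude of each half-edge met. A site is \emph{touched} once it has been chosen as a start or reached by a revealed edge, open or closed. The round is abandoned if the cluster exceeds $s$ sites or if a partner lies on a touched site. It succeeds if the completed cluster is in the family.

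Only $O(sm)$ sites are ever touched. Whatever the amplitudes, a round meets a touched site with probability $O(s^2m/N)\le1/2$, so it succeeds with conditional probability at least $\sigma/2$. A round can spoil at most one earlier trap, by hitting its stem. While fewer than $\sigma m$ traps exist, this has probability $O(s\sigma m/N)\le\sigma/8$. By Chernoff bounds we reach $\lceil\sigma m/8\rceil$ intact traps, and we stop there.

Next reveal the amplitudes of their stems, and which of these stems are matched to each other. A stem is open with probability $p$ and is matched to another stem with probability $O(m/N)$. Again by Chernoff bounds, we can keep $2k$ open stems that are not matched to stems. We reveal the partners of the others. The whole procedure touches at most $\beta^2N$ sites and fails with probability at most $Ce^{-ck}$.

Condition on everything revealed, and let $U$ be the unrevealed half-edges other than the kept stems. The kept stems are matched to uniformly random distinct elements of $U$, on sites $a_1,\dots,a_{2k}$. The rest of $U$ is matched uniformly.

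Now delete the $2k$ traps. Join the partners of stems $2i-1$ and $2i$ by a new edge with a fresh amplitude, possibly zero. We call the result the \emph{host}, with site set $V$ and Hamiltonian $A$. It has three properties.
\begin{enumerate}
\item[(i)] Its edges on $U$ form a uniform matching $\mathcal E$ with independent amplitudes. Their number $n$ lies between $N$ and $3N/2$.
\item[(ii)] The set $S$ of new edges is a uniform $k$-subset of $\mathcal E$, independent of $\mathcal E$ and $A$.
\item[(iii)] If $A$ is extended by zero, $H-A$ has rank at most $Cks$.
\end{enumerate}
Properties (i) and (ii) hold because choosing $k$ ordered pairs and then matching the rest is the same as choosing a matching and then $k$ of its edges.

For a parameter $M\ge1$, set
\begin{equation}\label{params}
\rho=k/N,\qquad\eta=\beta^4\rho/M,\qquad z=E_0+i\eta .
\end{equation}
A site is \emph{good} if $\langle x|\,|A-z|^{-1}|x\rangle\le M$. The host is \emph{regular} at $E_0$ if all but $2\beta^2N$ of its sites are good. An edge is heavy if it has a heavy end, and $\partial S$ denotes the set of ends of $S$.

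\begin{lemma}\label{sampling}
Fix a host that is regular at $E_0$. With probability at least $1-Ce^{-c\beta^2k}$ over $S$, the following holds for all $|E-E_0|\le\eta$ and all real $u$ with $\|u\|\le1$. If $\phi=(A-E)u$ is supported on $\partial S$, and $u$ has at least $\beta n$ heavy edges in $\mathcal E$, then
\begin{equation}\label{noavoid}
\|\phi\|^2+\sum_{x\in\partial S}u(x)^2\ge\beta^{10}\rho/M^2 .
\end{equation}
\end{lemma}

The proof is in App.~\ref{appA}. The statement resembles no-gaps delocalization~\cite{RV}. The important feature here is that the bound is linear in $\rho$, as it would be if $u$ were independent of $S$.

\begin{proposition}\label{prop}
If the host is regular at $E_0$, then with probability at least $1-Ce^{-c\beta^2k}$ the following holds. Let $\psi$ be any eigenstate of $H$ with $f(\psi)\ge4\beta$, at an energy $|E-E_0|\le\eta$ where the traps have gain $L$. Then there are $2k$ distinct sites $y_i$ with
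\begin{equation}\label{amplify}
\frac1{2k}\sum_i\psi(y_i)^2\ge\frac{cL^2\beta^{10}}{M^2N}.
\end{equation}
\end{proposition}

\begin{proof}
Let $u$ be the restriction of $\psi$ to $V$, and let $b_i$ be the roots of the traps. The eigenvalue equations of $A$ and $H$ differ on $V$ only at the $a_i$. So $\phi=(A-E)u$ is supported there, and the left side of Eq.~\eqref{noavoid} is at most $C\sum_i[\psi(a_i)^2+\psi(b_i)^2]$.

At least $(4\beta-\beta^2)N$ heavy sites are untouched, so at least $\beta n$ edges of $\mathcal E$ are heavy. Apply Lemma~\ref{sampling}, and then Eq.~\eqref{gain} in each trap.
\end{proof}

Both theorems follow once regularity is checked. Appendix~\ref{appB} does this at every energy using the hopping disorder. Appendix~\ref{appC} does it at most energies without disorder.

\section{Discussion}

We have shown that the non-ergodicity reported in Ref.~\onlinecite{Stern} survives at large $N$, and that it does not require proximity to the percolation threshold. Any density of blocked moves produces dangling trees, and some of these resonate at any given energy. The undiluted graph is thus a singular limit. The effect is compatible with weak equidistribution of the kind established by quantum ergodicity theorems~\cite{AS}, since rare large amplitudes can dominate the IPR while carrying little total weight.

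Several questions remain. Our bounds are one-sided, and we do not prove that states with extensive support exist at $p=2/3$. The constants $24$ and $1/150$ are not optimized. The closeness of $2/3$ to the measured typical exponent $0.66$ may be accidental at the simulated sizes.

In the strictly clean model we obtain only large $q$, with $q_0$ depending on $\epsilon$. Reaching $q=2$ there by our method would require efficient tuning of resonances by the shapes of the trees alone. Finally, the proofs concern the RRG model with the slow hopping set to zero. They do not address the loops of the ice lattice or the diffusion constant.

\appendix

\section{Sampling the host}\label{appA}

We prove Lemma~\ref{sampling} using the second-sample argument of Vapnik and Chervonenkis~\cite{VC}. The additional step is to show that, on the sample, all candidate states lie near one subspace of dimension much less than $k$. Put $\vartheta=\beta^{10}/M^2$. Call $u$ a \emph{violation} if it meets the hypotheses of the lemma but fails Eq.~\eqref{noavoid}.

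\subsection{A second sample}

Draw a uniform $k$-subset $S'$ of $\mathcal E\setminus S$. If a violation exists, select one using $S$ only. Each site is an end of at most three edges, so $S$ contains at most $6\vartheta k$ heavy edges. At least $0.9\beta n$ heavy edges therefore lie outside $S$. Since $\beta k\ge1/\beta_0$ is large, Chebyshev's inequality shows that $S'$ contains at least $\beta k/2$ of them with probability at least $1/2$.

At the cost of a factor of two, it thus suffices to bound the probability that some violation has at least $\beta k/2$ heavy edges in $S'$. Given $\Omega=S\cup S'$, the set $S$ is a uniform half of $\Omega$.

\subsection{Low-rank approximation}

Let $G=(A-z)^{-1}$. For good sites $x$ and $y$, the spectral theorem and the Cauchy--Schwarz inequality give
\begin{equation}
|G_{xy}|\le M,\qquad\sum_{y'}|G_{xy'}|^2\le M/\eta .
\end{equation}
Write $Q(e,e')=\sum_{x\in e,\,y\in e'}|G_{xy}|^2$. If both ends of $e$ are good, then $Q(e,e)\le4M^2$ and $\sum_{e'}Q(e,e')\le6M/\eta$.

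List $\Omega$ in a random order independent of its splitting. Discard an edge $e$ if one of its ends is not good. Also discard it if the sum of $Q(e,e')$ over the previously kept edges $e'$ exceeds $\rho M/(\beta^2\eta)=M^2\beta^{-6}$.

Given the past, $e$ is uniform among at least $N/2$ edges, so that sum has mean at most $24\rho M/\eta$. By Markov's inequality and regularity, each edge is discarded with conditional probability at most $C\beta^2$. Except with probability $e^{-\beta^2k}$, at most $C\beta^2k$ edges are discarded.

Let $X$ be the set of ends of the kept edges. The corresponding blocks of $G$ satisfy the Hilbert--Schmidt bounds
\begin{equation}
\|G_{XX}\|_{\rm HS}^2\le CkM^2\beta^{-6},\quad
\|G_{XV}\|_{\rm HS}^2\le4kM/\eta .
\end{equation}
Since $u=G\phi+(E-z)Gu$, we have
\begin{equation}
u|_X=G_{XX}\phi|_X+(E-z)G_{XV}u+\!\!\sum_{y\in\partial\Omega\setminus X}\!\!\phi(y)G_{Xy}.
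\end{equation}
The last sum lies in a fixed space of dimension $O(\beta^2k)$. Truncate each of the other two matrices to its $\lceil\beta^2k\rceil$ largest singular values. The squared operator norm of each error is at most the squared Hilbert--Schmidt norm divided by $\beta^2k$.

Taking real parts, we obtain a real subspace $W$ of dimension at most $C\beta^2k$. It depends only on the host and the ordered set $\Omega$. A violation has $\|\phi\|^2\le\vartheta\rho$, and $|E-z|^2\le2\eta^2$. So every violation has some $v\in W$ with
\begin{equation}\label{approx}
\|u|_X-v\|^2\le CM^2\beta^{-8}\vartheta\rho+CM\beta^{-2}\eta\le C\beta^2\rho .
\end{equation}

\subsection{Counting patterns}

By Eq.~\eqref{approx}, $|u-v|>0.1/\sqrt N$ at no more than $C\beta^2k$ sites of $X$. Let $\Pi(v)$ be the set of kept edges with an end where $|v|>0.5/\sqrt N$.

Heavy sites have $|u|>0.7/\sqrt N$, so $|\Pi\cap S'|\ge\beta k/2-C\beta^2k\ge\beta k/4$. A violation has $|u|\ge0.4/\sqrt N$ at only $O(\vartheta k)$ sites of $\partial S$, so $|\Pi\cap S|\le C\beta^2k\le|\Pi|/4$. For any fixed set $\Pi$ of this size, such an uneven split has probability at most $e^{-|\Pi|/8}\le e^{-\beta k/32}$. This is Hoeffding's inequality for sampling without replacement~\cite{Hoeffding}.

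The set $\Pi(v)$ is determined by the position of $v$ relative to at most $8k$ affine hyperplanes in $W$. In dimension $d\le h$, a family of $h$ hyperplanes admits at most $(2eh/d)^d$ sign patterns. Hence there are at most $\exp[C\beta^2k\log(1/\beta)]$ possible sets. For small $\beta_0$, the union bound is at most $e^{-\beta k/64}$. This proves the lemma.

\section{Disordered hopping}\label{appB}

Fix a small $\gamma>0$. For $E_0\in J$ and $N^{-1/36}/8\le\beta\le\beta_0$, use the traps of Lemma~\ref{traps}(a) with
\begin{equation}
k=\lceil N^\gamma\beta^{-6}\rceil,\quad M=N^\gamma\beta^{-4},\quad L^3=c'\beta^8N^{1-\gamma}.
\end{equation}
For small $c'$, Eq.~\eqref{kbound} holds. Also $L\to\infty$, $\beta^2k\ge N^\gamma$, and $\eta\approx\beta^2/N\ll L^{-2}$.

We first show that the host is regular with probability at least $1-N^{-3}$. The argument adapts fractional-moment~\cite{AM} and determinant~\cite{Minami,GV} estimates to hopping disorder. Condition on the exploration and on the matching $\mathcal E$.

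\subsection{Moments of determinants}

Let $G$ be the resolvent of $A$ at $E_0+i\eta'$, for any $\eta'>0$, and let $x$ be untouched. Condition on which edges at $x$ are open, and on all other amplitudes.

If $x$ has no open loop, the Schur complement formula gives $\mathrm{Re}\,(1/G_{xx})=-E_0-\tau^2\alpha$. Here $\tau$ is the length of the vector of open amplitudes at $x$, and the real number $\alpha$ depends only on its direction. Since $|E_0|\ge c$,
\begin{equation}
\sup_{\alpha\in\mathbb R}\int_{t_-}^{\sqrt3}|E_0+\tau^2\alpha|^{-1/2}\,d\tau\le C .
\end{equation}
Integration in polar coordinates gives $\mathbb E|G_{xx}|^{1/2}\le C$. If $x$ has no open edge, this is immediate. If it has an open loop, integrate over the loop amplitude instead. The same bound holds after deleting any sites not adjacent to $x$.

Let $x_1,\dots,x_r$ be distinct untouched sites, no two adjacent. By Cramer's rule, $\det(G_{x_ix_j})$ is the product over $i$ of the diagonal resolvent entry at $x_i$ with $x_1,\dots,x_{i-1}$ deleted. Only the first factor depends on the edges at $x_1$. Integrating over these, then over the edges at $x_2$, and so on, yields
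\begin{equation}\label{det}
\mathbb E\,|\det(G_{x_ix_j})|^{1/2}\le C^r .
\end{equation}

\subsection{Regularity}

For $|\lambda|\le3$,
\begin{equation}
\frac1{|\lambda-z|}\le4\sum_{j=0}^{\ell-1}\mathrm{Im}\frac1{\lambda-E_0-i2^j\eta},
\end{equation}
with $\ell=O(\log N)$. To see this, keep the term with $2^j\eta$ between $|\lambda-z|$ and $2|\lambda-z|$.

If the host is not regular, more than $\beta^2N$ untouched sites are not good. For some $\eta'=2^j\eta$, the set $Y$ of untouched sites with $|G_{xx}|\ge M'=M/(4\ell)$ then has at least $\beta^2N/\ell$ elements.

Pick $x_1,\dots,x_r$ independently and uniformly from $Y$, with $r$ fixed. The Ward identity gives $\sum_y|G_{xy}|^2\le|G_{xx}|/\eta$, and
\begin{equation}
\eta|Y|M'\ge\frac{\beta^6k}{4\ell^2}\to\infty .
\end{equation}
By Markov's inequality, at least half of the tuples are distinct, pairwise nonadjacent, and satisfy
\begin{equation}
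|G_{x_ix_j}|^2\le\frac{|G_{x_ix_i}G_{x_jx_j}|}{4r^2}\qquad(i\ne j).
\end{equation}
Rescale such a matrix so that its diagonal entries have modulus one. Gershgorin's theorem then shows that the original determinant has modulus at least $(M'/2)^r$.

The sum of $|\det|^{1/2}$ over all admissible tuples is therefore at least $\frac12|Y|^r(M'/2)^{r/2}$. By Eq.~\eqref{det}, its mean is at most $(CN)^r$. Irregularity thus has probability at most $2\ell\,(C\ell^{3/2}N^{-\gamma/2})^r$, which is below $N^{-3}$ for a large fixed $r$.

\subsection{Proof of Theorem~\ref{dis}}

Apply Proposition~\ref{prop} for each dyadic $\beta$ in the stated range, and for each $E_0$ in an $\eta$-net of $J$. There are fewer than $N^2$ cases, so all hold together with high probability.

Given an eigenstate with $f(\psi)\ge N^{-1/36}$, choose the largest available $\beta\le f(\psi)/4$, so that $\beta\ge cf(\psi)$. Equation~\eqref{amplify} gives
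\begin{equation}
\max_x\psi(x)^2\ge c\beta^{70/3}N^{-1/3-8\gamma/3}.
\end{equation}
Taking $\gamma=\epsilon/3$ proves Eq.~\eqref{main} for large $N$. If $f(\psi)<N^{-1/36}$, the right side of Eq.~\eqref{main} is below $1/N$ and the bound is trivial.

\section{Clean hopping}\label{appC}

We now prove Theorem~\ref{clean}. Choose a compact set $J$ disjoint from $\mathcal C$ whose complement in the band has measure at most $\epsilon/2$. Take $\kappa$ from Lemma~\ref{traps}(b), and set
\begin{equation}
q_0=\kappa,\quad\beta=\frac1{16K},\quad M=K^4,\quad L=K^{21}.
\end{equation}
Let $\sigma=L^{-\kappa}$ and $s=\lceil\kappa\log L\rceil$, and take the largest $k$ allowed by Eq.~\eqref{kbound}. If $b$ is small and $K_0$ is large, then $\beta^2k\ge N^{1/2}$, $\rho\ge K^{-3}L^{-\kappa}$, and $\eta\ge K^{-C_0}$ for some constant $C_0$.

Divide the band into intervals $\Delta$ of equal length $w\in[L^{-\kappa}/2,L^{-\kappa}]$. For each $\Delta$ that meets $J$, choose one trap with gain $L$ throughout $\Delta$ and construct its host $A_\Delta$. Because one host serves the whole interval, we can average over energy within it.

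The function
\begin{equation}
F_\Delta(\lambda)=\int_\Delta\frac{dE}{|\lambda-E-i\eta|}
\end{equation}
is positive and unimodal, with maximum at most $C\log K$. By property (iii) and interlacing, the eigenvalue counting functions of $H$ and $A_\Delta$ differ by at most $Cks\le CwN$. Integrating by parts,
\begin{equation}
\mathrm{Tr}\,F_\Delta(A_\Delta)\le\mathrm{Tr}\,F_\Delta(H)+CwN\log K .
\end{equation}
There are $O(1/w)$ intervals, and $\sum_\Delta F_\Delta\le C\log K$. Therefore
\begin{equation}\label{average}
\sum_\Delta\int_\Delta\frac1N\mathrm{Tr}\,|A_\Delta-E-i\eta|^{-1}\,dE\le C\log K .
\end{equation}

Subdivide the intervals into equal cells of length between $K^{-C_0}/2$ and $K^{-C_0}$, increasing $C_0$ if necessary. On each cell the integrand differs from its central value by at most a factor of two. Call a cell exceptional if its central value exceeds $\beta^2M=K^2/256$. By Eq.~\eqref{average}, the exceptional cells have total length at most $CK^{-2}\log K\le\epsilon/2$. Let $\mathcal X$ be their union with the intervals that miss $J$.

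At the center of every other cell, Markov's inequality shows that the host is regular. This property depends only on the host, so Proposition~\ref{prop} applies. It holds for all these cells together with high probability, since their number is polynomial in $K$.

Suppose that an eigenstate with energy in the band and outside $\mathcal X$ had $P_q>N/K$ at $q=q_0\ge2$. Equation~\eqref{holder} would give $f(\psi)\ge4\beta$. Equation~\eqref{amplify} and convexity would then give
\begin{equation}
N^{q-1}\mathcal I_q\ge c\rho\,(L^2K^{-18})^q\ge cK^{3(q-1)} .
\end{equation}
But $N^{q-1}\mathcal I_q=(N/P_q)^{q-1}<K^{q-1}$, a contradiction for large $K_0$. Monotonicity of $P_q$ extends the result to all $q\ge q_0$.

\end{document}
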